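\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Irregular canonical covers with $K^2=4p_g-8$]{Deformations of irregular canonical covers with $K^2=4p_g-8$: a short proof}
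\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irregular surface of general type, with at worst canonical singularities, whose canonical morphism $\varphi$ is a quadruple Galois cover of a smooth surface of minimal degree. Bangere, Gallego, Mukherjee and Raychaudhury proved that every deformation of $\varphi$ factors through a double cover of an irrational ruled surface, and they described the general deformation for all but one series of such surfaces. We give a short proof of their theorem. One involution of $X$ acts trivially on first order deformations, so it extends to all deformations. The general deformation is then read off from two explicit families of rank two bundles on curves. The proof uses no multiple structures and treats smooth and singular surfaces together. It also gives the unobstructedness of $X$ and the dimension and uniruledness of its moduli component in all the cases obtained by those authors.
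\end{abstract}

\maketitle

\section{Introduction}

The canonical morphism of a hyperelliptic curve is a double cover of a rational normal curve, and in genus at least $3$ it deforms to an embedding. For surfaces, the analogous objects are the canonical covers of surfaces of minimal degree, and one may ask how far their degree can drop under deformation. For double covers it does not drop, by the work of Horikawa \cite{Hor}. For irregular quadruple Galois covers, Bangere, Gallego, Mukherjee and Raychaudhury \cite{BGMR} found that it can drop to $2$, but never to $1$. In this article we give a simpler proof of their theorem \cite[Theorem 3.1]{BGMR} and of its counterparts for moduli \cite[Theorems 4.1 and 4.2]{BGMR}.

\subsection{Classification of the covers}
The surfaces in question were classified by Gallego and Purnaprajna (see \cite{DG} for abelian covers of higher degree). We need the following part of their result.

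\begin{theorem}[{\cite[Theorem 0.1]{GP}}]\label{class}
Let $X$ be an irregular surface with at worst canonical singularities and with $\omega_X$ ample and globally generated. Suppose that its canonical morphism $\varphi\colon X\to\PP^N$ is a quadruple Galois cover of a smooth surface $Y$ of minimal degree. Then $Y=\PP^1\times\PP^1$, embedded by $|\cO_Y(1,m)|$ for some $m\geq1$. Moreover, $X\to Y$ is a composition of flat double covers $\pi\colon X\to W$ and $p\colon W\to Y$, with $\pi_*\cO_X=\cO_W\oplus L^{-1}$, of one of the following types.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
\hline
Type & Branch divisor of $p$ & $L$ & $g:=q(W)$\\
\hline\hline
$(1)_m$, $(1')_m$ & $(4,0)$ & $p^*\cO_Y(1,m+2)$ & $1$\\
$(2)_m$, $m\geq2$ & $(0,2m+2)$ & $p^*\cO_Y(3,1)$ & $m$\\
$(3)_m$ & $(0,2m+4)$ & $p^*\cO_Y(3,0)$ & $m+1$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

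Types $(1)_m$ and $(1')_m$ have Galois groups $\mathbb Z_4$ and $\mathbb Z_2^{\oplus2}$ respectively. The difference plays no role below.

\subsection{Statements of the main results}
For every type, each deformation of $\varphi$ factors through a double cover of a ruled surface over a curve of genus $g$. The next table summarizes the remaining results. The full statements are Theorems~\ref{A} and~\ref{B}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
\hline
Type & General degree & Image of a general deformation of $\varphi$ & Moduli of $X$\\
\hline\hline
$(1)_m$, $(1')_m$ & $2$ & non-normal, normalization elliptic ruled with $e=0$ & $8m+20$\\
$(2)_2$ & $2$ & smooth, ruled over a genus $2$ curve with $e=-2$ & $28$\\
$(3)_1$ & $4$ & $\PP^1\times\PP^1$ & $6$\\
$(3)_m$, $m\geq2$ & $2$ & $\PP^1$ times a curve of genus $m+1$ & $3m+3$\\
\hline
\end{tabular}
\end{center}

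The general deformation for type $(2)_m$ with $m\geq3$ is left open in \cite{BGMR}, and we do not determine it.

\subsection{Brief sketch of the arguments}
In \cite{BGMR} the degree is lowered by means of ribbons on $Y$ and the smoothing theorem of \cite{GGP}. The factorization comes from Wehler's comparison of relative deformation functors \cite{Weh}, and the general ruled surface is identified by a lemma of Seiler. Unobstructedness of $X$ is proved by a section lifting criterion and a dimension count when $X$ is smooth, and by a second count when $X$ is singular. The products of curves are handled by Beauville's theorem on surfaces with $p_g=2q-4$. We replace all of this by three steps.

\smallskip
\noindent\underline{Step 1.} The involution of $\pi$ acts trivially on the tangent spaces to the deformation spaces of $X$ and of $\varphi$. It therefore extends to both universal families, and the factorization is the passage to the quotient.

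\smallskip
\noindent\underline{Step 2.} Every deformation is now given by a ruled surface, some line bundles and some sections. For types $(1)_m$, $(1')_m$ and $(2)_2$ none of these is obstructed. Both deformation spaces are thus smooth, and an open condition can be checked on a single family of ruled surfaces.

\smallskip
\noindent\underline{Step 3.} We write down such a family. In genus $1$ it consists of the surfaces $\PP(\cO\oplus\eta)$, and the degree drops because two distinct pencils of degree $2$ generate the function field of an elliptic curve. In genus $2$ it consists of the extensions of $\omega^3$ by $\omega$.

\smallskip
The tools are classical. The action of automorphisms on a deformation space is used as in Catanese \cite{Cat} and Fantechi--Pardini \cite[\S3]{FP}. The condition $H^1(T_W\otimes L^{-1})=0$ is the known criterion for a double cover to remain one; see Cynk--van Straten \cite[Corollary 1]{CvS} for smooth covers, and compare \cite[\S5]{RR} for singular ones. The count of extensions is the secant variety argument of Lange--Narasimhan \cite{LN}. From \cite{BGMR} we keep the choice of $W$, the K\"unneth vanishings, the sequence \eqref{ext}, the lifting of the branch curve to deformations of $W$, and the idea of making the polarization of $W$ very ample in type $(2)_2$. No result of \cite{BGMR} is assumed.

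\subsection{Organization of this article}
Section~\ref{s2} contains Steps 1 and 2. In Section~\ref{s3} we carry out Step 3, treat the products of curves and prove the main theorem. The consequences for moduli are drawn in Section~\ref{s4}.

\medskip
\begin{center}\textit{Notations and conventions.}\end{center}
\begin{itemize}
\item[1.] The ground field is $\CC$. A ruled surface is a $\PP^1$-bundle $\PP(V)$ over a smooth curve, with $H^0(\cO_{\PP(V)}(1))=H^0(V)$. Its invariant $e$ is minus the least self-intersection of a section.
\item[2.] As in \cite{BGMR}, statements about deformations are local. A base is a germ $(S,0)$ of an algebraic scheme, possibly nonreduced, which we freely replace by an \'etale neighborhood of $0$. A subscript $t$ denotes the fiber over a closed point. We refer to \cite{Ser} for standard obstruction theory.
\item[3.] Surfaces with canonical singularities and ample canonical bundle form a Deligne--Mumford stack, whose coarse space is the Gieseker moduli space \cite{Gie,Kol}. Thus such a surface $X$ has finite automorphism group, $H^0(T_X)=0$, and there is a universal deformation $\cX\to U_X$ with $T_0U_X=\Ext^1(\Omega_X,\cO_X)$. The germ of the moduli space at $[X]$ is $U_X/\Aut(X)$.
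\item[4.] We write $U_\varphi$ for the germ at $\varphi$ of the scheme of morphisms $\Hom_{U_X}(\cX,\PP^N\times U_X)$. It carries the universal deformation of $\varphi$ with fixed target, so it is the algebraic formally semiuniversal deformation space of \cite{BGMR}. There is an exact sequence
\begin{equation}\label{tan}
0\to H^0(\varphi^*T_{\PP^N})\to T_0U_\varphi\to T_0U_X.
\end{equation}
\end{itemize}

\section{Results on deformations of double covers}\label{s2}

In this section $X$ is a surface with at worst canonical singularities and with $\omega_X$ ample and globally generated. We assume that its canonical morphism factors as
\[
\varphi\colon X\xrightarrow{\ \pi\ }W\xrightarrow{\ \psi\ }\PP^N .
\]
Here $W$ is a smooth projective surface, $\pi$ is the double cover $z^2=s$ in the total space of a line bundle $L$, with $s\in H^0(L^2)$, and $\psi$ is given by the complete linear series of $H=\omega_W\otimes L$. Let $B$ be the divisor of $s$ and let $\iota$ be the involution $z\mapsto-z$. The Euler sequence gives the exact sequence
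\begin{equation}\label{euler}
0\to H^0(T_{\PP^N})\to H^0(\varphi^*T_{\PP^N})\to H^1(\cO_X)\xrightarrow{\ \mu\ }\Hom\big(H^0(\omega_X),H^1(\omega_X)\big),
\end{equation}
where $\mu$ is given by cup product.

\subsection{Extending the involution}

\begin{proposition}\label{factor}
Assume that
\begin{itemize}
\item[(a)] $H^1(T_W\otimes L^{-1})=0$, and
\item[(b)] $H^1(L^{-1})=0$ or $\mu$ is injective.
\end{itemize}
Then every deformation $\cX$ of $X$ is the double cover $z^2=\tilde s$ defined by a deformation $(\cW,\cL,\tilde s)$ of $(W,L,s)$, and every deformation $\cX\to\PP^N$ of $\varphi$ factors through $\cX\to\cW$.
\end{proposition}

\begin{proof}
A deformation includes an identification of its central fiber with $X$. Composing this identification with $\iota$ defines an involution of $U_X$ and, since $\varphi\circ\iota=\varphi$, an involution of $U_\varphi$. We first show that these act trivially on the tangent spaces.

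As $X$ is reduced and $\pi$ is generically \'etale, we have exact sequences
\[
0\to\pi^*\Omega_W\to\Omega_X\to\Omega_{X/W}\to0,\qquad
0\to\pi^*L^{-2}\xrightarrow{\,2z\,}\pi^*L^{-1}\to\Omega_{X/W}\to0.
\]
The second is the conormal sequence of $X$ in the total space of $L$, relative to $W$. It shows that $\mathcal Ext^i(\Omega_{X/W},\cO_X)$ vanishes for $i\neq1$ and equals $\pi^*L^2|_{\{z=0\}}\cong\cO_B(B)$ for $i=1$. The action of $\iota$ on this sheaf is trivial, because $\iota$ fixes the equation $z^2-s$ and is the identity on $\{z=0\}$. Applying $\Hom(-,\cO_X)$ to the first sequence and using $H^0(T_X)=0$, we obtain an equivariant exact sequence
\begin{equation}\label{ext}
0\to H^0(\pi^*T_W)\to H^0(\cO_B(B))\to T_0U_X\to H^1(\pi^*T_W)\to H^1(\cO_B(B)).
\end{equation}
The anti-invariant part of $H^1(\pi^*T_W)$ is $H^1(T_W\otimes L^{-1})=0$. Hence $T_0U_X$ has no anti-invariant part. In \eqref{euler}, the action on $H^0(T_{\PP^N})$ is trivial, and the anti-invariant part of $H^1(\cO_X)$ is $H^1(L^{-1})$. So by (b) the space $H^0(\varphi^*T_{\PP^N})$ has no anti-invariant part, and by \eqref{tan} neither does $T_0U_\varphi$.

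An involution of a noetherian local $\CC$-algebra with residue field $\CC$ that is trivial on $\fm/\fm^2$ is the identity. Indeed, it is trivial on each $\fm^k/\fm^{k+1}$, so an anti-invariant element lies in $\bigcap_k\fm^k=0$. Thus $\iota$ acts trivially on $U_X$ and $U_\varphi$. By universality, this says that $\iota$ extends to an automorphism $\tilde\iota$ of any deformation $\cX\to S$ of $X$, over $S$, and that any deformation of $\varphi$ is $\tilde\iota$-invariant. The extension is unique because $H^0(T_X)=0$. In particular $\tilde\iota^2=\mathrm{id}$.

Put $\cW=\cX/\tilde\iota$. Any deformation of $\varphi$ factors through this quotient. The two eigensheaves of the direct image of $\cO_\cX$ are direct summands, so they are flat over $S$ and their formation commutes with base change. On the central fiber they are $\cO_W$ and $L^{-1}$. Hence $\cW$ is a deformation of $W$, the anti-invariant summand is a line bundle $\cL^{-1}$ extending $L^{-1}$, and the multiplication $\cL^{-2}\to\cO_\cW$ is a section $\tilde s$ extending $s$.
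\end{proof}

We write $\varphi_t=\psi_t\circ\pi_t\colon X_t\to W_t\to\PP^N$ for the resulting factorization of a deformation of $\varphi$, and we set $H_t=\psi_t^*\cO_{\PP^N}(1)$.

\subsection{Geometry of the deformation spaces}
A property of polarized smooth surfaces is called \emph{open} if, in every family, it holds on an open subset of the base.

\begin{proposition}\label{smooth}
Assume {\rm(a)}, {\rm(b)} and
\begin{itemize}
\item[(c)] $H^2(T_W)=H^2(\cO_W)=H^1(L^2)=H^1(H)=0$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] The germs $U_X$ and $U_\varphi$ are smooth, hence irreducible.
\item[(2)] Suppose that an open property holds for the general member of one deformation of $(W,H)$ over an irreducible base. Then it holds for $(W_t,H_t)$ when $t\in U_\varphi$ is general, and also when $\varphi_t$ is the canonical morphism of $X_t$ and $t\in U_X$ is general.
\end{itemize}
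\end{proposition}

\begin{proof}
(1) By Proposition~\ref{factor}, a deformation of $X$ over a local Artin algebra is given by a triple $(\cW,\cL,\tilde s)$. A deformation of $\varphi$ is given by such a triple, a line bundle $\cH$ on $\cW$ extending $H$, and $N+1$ sections of $\cH$ extending those that define $\psi$. Lift these data in turn along a small extension. The obstructions lie in $H^2(T_W)$, $H^2(\cO_W)$, $H^1(L^2)$, $H^2(\cO_W)$ and $H^1(H)$ respectively, so they vanish.

(2) Given a deformation $(\cW,\cL,\tilde s)$ over $S$, put $\cH=\omega_{\cW/S}\otimes\cL$. Since $H^1(H)=0$, a basis of $H^0(H)$ extends to sections of $\cH$ that give a basis on each fiber. Since $p_g(W_t)=0$ and $(\pi_t)_*\omega_{X_t}=\cH_t\oplus\omega_{W_t}$, these sections define the canonical morphism of $X_t$. So the canonical morphisms in any deformation of $X$ form a deformation of $\varphi$.

Now let $(\cW,\cH)$ be the deformation of $(W,H)$ in the statement, and put $\cL=\cH\otimes\omega_{\cW/S}^{-1}$. The section $s$ extends to $\cL^2$, because $H^1(L^2)=0$. Therefore $(\cW,\cH)$ arises from a deformation of $\varphi$ by canonical morphisms. The property thus holds on a nonempty open subset of every neighborhood of $0$ in $U_\varphi$ or in $U_X$. By (1), it holds generically.
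\end{proof}

\section{Deformations of the irregular quadruple covers}\label{s3}

We now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.1]{BGMR}}]\label{A}
Let $X$ and $\varphi$ be as in Theorem~\ref{class}.
\begin{itemize}
\item[(1)] Every deformation of $\varphi$ factors through a double cover of a ruled surface over a curve of genus $g$, where $g=1$ for types $(1)_m$ and $(1')_m$, $g=m$ for type $(2)_m$, and $g=m+1$ for type $(3)_m$. In particular, no member of $U_\varphi$ is birational onto its image.
\item[(2)] In each of the following cases $U_\varphi$ is irreducible, and its general member $\varphi_t$ has degree $2$ onto its image and is given by the complete linear series of a line bundle numerically equivalent to $\omega_{X_t}$.
\begin{itemize}
\item[(I)] Types $(1)_m$ and $(1')_m$. The image is not normal. Its normalization is an elliptic ruled surface with $e=0$, defined by a split vector bundle.
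\item[(II)] Type $(2)_2$. The image is a smooth ruled surface over a curve of genus $2$, with $e=-2$.
\item[(III)] Type $(3)_m$, $m\geq2$. The surface $X_t$ is the product of a non-hyperelliptic curve $C_t$ of genus $m+1$ and a curve of genus $2$, and the image is $C_t\times\PP^1$. Every member of $U_\varphi$ is a canonical morphism.
\end{itemize}
\item[(3)] For type $(3)_1$, every deformation of $\varphi$ is a canonical morphism of degree $4$ onto $\PP^1\times\PP^1$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1 (2)(III)]{BGMR} the product of the two curves is named as the image. This is a misprint: the image is $C_t\times\PP^1$, as in \cite[Table 1]{BGMR}.
\end{remark}

The surface $W$ of Theorem~\ref{class} is a quotient of $X$, so it is normal and $p$ is branched along distinct lines of one ruling. Hence $W=C\times\PP^1$, where $C$ is a smooth curve of genus $g$ with a map of degree $2$ to $\PP^1$. Let $A$ be the pullback of $\cO_{\PP^1}(1)$ to $C$. Then $\omega_C=A^{g-1}$, and
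\[
\begin{array}{lll}
L=A\boxtimes\cO(m+2),\quad & H=A\boxtimes\cO(m)\quad & \text{for types }(1)_m,\ (1')_m,\\[2pt]
L=A\boxtimes\cO(3), & H=A^m\boxtimes\cO(1) & \text{for type }(2)_m,\\[2pt]
L=\cO_C\boxtimes\cO(3), & H=A^m\boxtimes\cO(1) & \text{for type }(3)_m.
\end{array}
\]
In the last case $s$ is pulled back from $\PP^1$, so $X=C\times D$ with $D$ a smooth curve of genus $2$.

\begin{lemma}\label{vanish}
Conditions {\rm(a)} and {\rm(b)} hold for all types, and $H^0(T_W\otimes L^{-1})=0$. Condition {\rm(c)} holds for types $(1)_m$, $(1')_m$ and $(2)_2$.
\end{lemma}

\begin{proof}
We use the K\"unneth formula and $T_W=(\omega_C^{-1}\boxtimes\cO)\oplus(\cO_C\boxtimes\cO(2))$. A box product of two line bundles of negative degree has no $H^0$ or $H^1$, and the same is true of $\cO_C\boxtimes\cO(-1)$. Each summand of $T_W\otimes L^{-1}$ has one of these forms, and so does $L^{-1}$ except for type $(3)_m$. For that type, $\mu$ sends $(a,b)\in H^1(\cO_C)\oplus H^1(\cO_D)$ to the map
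\[
\alpha\otimes\beta\longmapsto(a\alpha\otimes\beta,\ \alpha\otimes b\beta),\qquad \alpha\in H^0(\omega_C),\ \beta\in H^0(\omega_D),
\]
so $\mu$ is injective by Serre duality on $C$ and $D$. Finally, $H^2(T_W)=H^2(\cO_W)=0$ for all types. For the three types listed, $L^2$ and $H$ have degree greater than $2g-2$ on $C$ and positive degree on $\PP^1$, so they have no $H^1$.
\end{proof}

\begin{corollary}\label{all}
For all types, every deformation of $\varphi$ factors as in Proposition~\ref{factor}, and $W_t$ is a ruled surface over a curve of genus $g$. The morphisms $\psi_t$ and $\varphi_t$ are finite and are given by complete linear series, and $\varphi_t^*\cO_{\PP^N}(1)$ is numerically equivalent to $\omega_{X_t}$.
\end{corollary}

\begin{proof}
Proposition~\ref{factor} applies by Lemma~\ref{vanish}. Recall that a smooth curve on a smooth surface extends to every deformation of the surface if its normal bundle has no $H^1$ \cite{Kod}. So a fiber of $W\to C$ deforms to a smooth rational curve $f\subset W_t$ with $f^2=0$, and $W_t$ is birationally ruled. As $q(W_t)=g\geq1$ and $K_{W_t}^2=8(1-g)$, it is a $\PP^1$-bundle over a curve of genus $g$, with fiber $f$.

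Ampleness is open, so $\psi_t$ and $\varphi_t$ are finite. By semicontinuity, the $N+1$ sections defining them remain independent, while $h^0(H_t)\leq h^0(\pi_t^*H_t)\leq N+1$. So both series are complete. Lastly, $H_t$ and $\omega_{W_t}\otimes L_t$ agree for $t=0$, so they have the same first Chern class. Their pullbacks to $X_t$ are $\varphi_t^*\cO_{\PP^N}(1)$ and $\omega_{X_t}$.
\end{proof}

\subsection{Deformations for types $(1)_m$ and $(1')_m$}

\begin{proposition}\label{one}
Let $X$ be of type $(1)_m$ or $(1')_m$. Let $\varphi_t$ be a general member of $U_\varphi$, or the canonical morphism of a general member of $U_X$. Then $W_t=\PP(\cO_E\oplus\eta)$ for an elliptic curve $E$ and a nontrivial $\eta\in\Pic^0(E)$, so $e=0$. The morphism $\psi_t$ is birational onto its image, and this image is not normal.
\end{proposition}

\begin{proof}
An elliptic ruled surface has the stated form exactly when it has two disjoint sections whose normal bundles are nontrivial of degree $0$. Such line bundles have $H^0=H^1=0$. Hence the sections deform with the surface and keep these properties, and the condition is open. It holds for the general member of the deformation
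\[
\big(\PP(\cO_C\oplus\eta),\ \cO(m)\otimes A\big),\qquad \eta\in\Pic^0(C),
\]
of $(W,H)$. By Proposition~\ref{smooth} it holds for $W_t$.

From $H_t\cdot f=m$ and $H_t^2=4m$ we get $H_t=\cO(m)\otimes A'$, with $A'$ of degree $2$ on $E$. Therefore
\[
H^0(H_t)=\bigoplus_{i=0}^m H^0(E,A'\otimes\eta^i).
\]
The function field $F$ of $\psi_t(W_t)$ is generated by the ratios of these sections. The ratios within the summand $i=0$ generate a subfield of index $2$ in $\CC(E)$, and so do the ratios within the summand $i=1$. The two subfields are distinct, because $A'\not\cong A'\otimes\eta$. Hence $F\supset\CC(E)$. The ratio of nonzero sections from the summands $i=1$ and $i=0$ is a coordinate on the generic fiber of $W_t\to E$. Thus $F=\CC(W_t)$.

The finite birational morphism $\psi_t$ is the normalization of its image. It is not an embedding, because $H_t$ has degree $2$ on each of the two disjoint elliptic sections. So the image is not normal.
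\end{proof}

\subsection{Deformations for type $(2)_2$}

\begin{proposition}\label{two}
Let $X$ be of type $(2)_2$. Let $\varphi_t$ be a general member of $U_\varphi$, or the canonical morphism of a general member of $U_X$. Then $\psi_t$ is an embedding and $W_t$ has invariant $e=-2$.
\end{proposition}

\begin{proof}
Here $g=2$ and $A=\omega_C$. Consider the family of extensions
\[
0\to A\to V_\xi\to A^3\to0,\qquad \xi\in H^1(A^{-2})\cong\CC^5.
\]
The Koszul complex of the pencil $|A|$ exhibits $A^2\oplus A^2$ as one of them. So the pairs $(\PP(V_\xi),\cO(1))$ form a deformation of $(W,H)$. Very ampleness is open, so by Proposition~\ref{smooth} the first assertion follows if $\cO(1)$ is very ample for general $\xi$. It is enough that $H^1(V_\xi(-Z))=0$ for all effective divisors $Z$ of degree $2$ on $C$, for then each $H^0(V_\xi)\to H^0(V_\xi|_Z)$ is surjective.

Suppose that $H^1(V_\xi(-Z))\neq0$. By Serre duality and $V_\xi^\vee=V_\xi\otimes A^{-4}$, there is a nonzero map $A^3(-Z)\to V_\xi$. It does not land in $A$, since $\deg A^3(-Z)>\deg A$. Its composition with $V_\xi\to A^3$ therefore has image $A^3(-Z')$ for some effective divisor $Z'$ of degree $2$. The extension splits over this subsheaf, that is,
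\[
\xi\in\ker\big(H^1(A^{-2})\to H^1(A^{-2}(Z'))\big).
\]
This kernel has dimension at most $2$, and $Z'$ depends on $2$ parameters. So these $\xi$ form a set of dimension at most $4$, which a general $\xi\in\CC^5$ avoids.

Let $\sigma\subset W_t$ be a section with $\sigma^2=-e$. From $H_t\cdot f=1$ and $H_t^2=8$ we get $H_t\cdot\sigma=4-e/2$. An embedded curve of genus $2$ has degree at least $5$, so $e\leq-2$. By Nagata's theorem \cite{Nag}, a ruled surface over a curve of genus $g$ has $e\geq-g$. Hence $e=-2$.
\end{proof}

\subsection{Deformations for type $(3)_m$}

\begin{proposition}\label{three}
Let $X=C\times D$ be of type $(3)_m$. Then $U_X$ and $U_\varphi$ are smooth, $U_X$ is the product of the universal deformation spaces of $C$ and $D$, and every $\varphi_t$ is the canonical morphism of a product $C_t\times D_t$.
\end{proposition}

\begin{proof}
Let $S$ be the product of the two deformation spaces. It is smooth, with tangent space $H^1(T_C)\oplus H^1(T_D)=H^1(T_X)$. The surfaces $C_t\times D_t$ define a map $S\to U_X$. Their canonical morphisms, composed with projective transformations, define a map of germs $S\times\mathrm{PGL}_{N+1}\to U_\varphi$. Since $\mu$ is injective, \eqref{euler} gives $H^0(\varphi^*T_{\PP^N})=H^0(T_{\PP^N})$. So by \eqref{tan} both maps are bijective on tangent spaces. Their sources are smooth, so they are isomorphisms of germs.
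\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (1) and the assertion on linear series are Corollary~\ref{all}. Irreducibility follows from Propositions~\ref{smooth} and~\ref{three}. Cases (I) and (II) are Propositions~\ref{one} and~\ref{two}. For type $(3)_m$, Proposition~\ref{three} shows that $\varphi_t$ is the product of the canonical morphisms of $C_t$ and $D_t$, followed by a Segre embedding. If $m=1$, both factors are double covers of $\PP^1$, which gives (3). If $m\geq2$, a general $C_t$ is not hyperelliptic and is therefore canonically embedded, which gives (III).
\end{proof}

\section{Moduli components of the irregular quadruple covers}\label{s4}

Since $U_X$ has been treated alongside $U_\varphi$, the results on moduli follow quickly.

\begin{theorem}[{\cite[Theorems 4.1, 4.2 and Table 2]{BGMR}}]\label{B}
Let $X$ be as in Theorem~\ref{class}.
\begin{itemize}
\item[(1)] No irreducible component of the moduli space through $[X]$ has a general member with birational canonical map.
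\item[(2)] Suppose that $X$ is not of type $(2)_m$ with $m\geq3$. Then $X$ and $\varphi$ are unobstructed, and $[X]$ lies on a unique irreducible component $\cM$. The canonical morphism of a general member of $\cM$ is as described in Theorem~\ref{A} {\rm(2)} and {\rm(3)}.
\item[(3)] For fixed $m$, the component $\cM$ is the same for all surfaces of types $(1)_m$ and $(1')_m$. Likewise, there is one component for type $(2)_2$ and one for type $(3)_m$. These components are uniruled, of dimensions $8m+20$, $28$ and $3m+3$ respectively.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{factor}, every member $X_t$ of $U_X$ is a double cover of a surface $W_t$ with $p_g=0$. Hence $H^0(\omega_{X_t})=\pi_t^*H^0(\omega_{W_t}\otimes L_t)$, and the canonical map factors through $\pi_t$.

(2) This follows from Propositions~\ref{smooth}, \ref{one}, \ref{two} and~\ref{three}, because the germ of the moduli space at $[X]$ is $U_X/\Aut(X)$.

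(3) Let $C\to\PP^1$ vary over the space of binary forms of degree $2g+2$ without multiple roots. The spaces $H^0(L^2)$ form a vector bundle over it. The covers $z^2=s$ with at worst canonical singularities are parametrized by an open subset of this bundle, which is irreducible. This family contains every surface of the given type, and it is the same family for $(1)_m$ and $(1')_m$. Its image in moduli lies in some component, which is $\cM$ by (2).

For type $(3)_m$, Proposition~\ref{three} gives $\dim\cM=3m+3$. For the other types we have $h^1(\cO_B(B))=0$ and $h^0(\cO_B(B))=h^0(L^2)+g-1$ by (c), and $\chi(T_W)=6(1-g)$. So \eqref{ext} and Lemma~\ref{vanish} give
\[
\dim\cM=\dim T_0U_X=h^0(\cO_B(B))-\chi(T_W)=h^0(L^2)+7(g-1).
\]
This is $4(2m+5)=8m+20$ for types $(1)_m$ and $(1')_m$, and $21+7=28$ for type $(2)_2$.

Finally, let $X_t\to W_t$ be a general member of $\cM$. Varying its branch curve defines a rational map $|L_t^2|\dashrightarrow\cM$ whose image contains $[X_t]$. The source is a projective space of dimension $8m+19$, $20$ or $6$ respectively; in the last case $W_t=C_t\times\PP^1$ and $L_t=\cO\boxtimes\cO(3)$. As $X_t$ has finitely many involutions, the branch curves whose cover is isomorphic to $X_t$ lie in finitely many orbits of $\Aut(W_t)$. This group has countably many components and has dimension $h^0(T_{W_t})\leq h^0(T_W)\leq4$. The rational map is therefore not constant, so $\cM$ is uniruled.
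\end{proof}

\end{document}
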